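\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand\I{\mathbb{I}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\calU{\mathcal{U}}
\DeclareMathOperator\cmp{cmp}
\DeclareMathOperator\dfc{def}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Bd{Bd}
\DeclareMathOperator\diam{diam}
\let\epsilon\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The compactness degree of a cube minus a face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compactness degree of the spaces $Z_n$ of de~Groot and
Nishiura, which are obtained by removing an open face from the
$(n+1)$-dimensional cube. Their compactness deficiency is~$n$, and Chatyrko
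and Hattori bounded their compactness degree by a logarithm of~$n$. We show
that $\cmp Z_n=2$ for all $n\ge2$.

This follows from a theorem on partitions in arbitrary finite-dimensional
spaces. We construct the partitions in two steps: first as systems of words in
free products of groups of order two, and then as preimages under maps into
the Cayley trees of these groups.

The same partitions show that a finite-dimensional space whose $(k+1)$st
residue is empty has compactness degree at most $k+1$, whatever its dimension.
We conclude by showing that nothing of the kind holds in infinite dimensions.
\end{abstract}

\maketitle

\section{Preliminaries}

All spaces are separable and metrizable, $\I=[0,1]$, and $\N=\{1,2,\dots\}$.
The open Euclidean ball with centre~$c$ and radius~$r$ is $B(c,r)$.

\subsection{Degree and deficiency}

The \emph{compactness degree} is defined like the small inductive dimension,
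with the compact spaces in the role of the empty set. Thus $\cmp X=-1$ means
that $X$ is compact, and for $n\ge0$ we have $\cmp X\le n$ if every point has
arbitrarily small open neighbourhoods~$W$ with $\cmp\Bd W\le n-1$. If there is
no such~$n$ then $\cmp X=\infty$. The degree does not increase on passing to a
closed subspace. The \emph{compactness deficiency} $\dfc X$ is the least
dimension of the remainder in a metrizable compactification of~$X$. Our
reference for both invariants is~\cite{AN}.

One always has $\cmp X\le\dfc X$. In 1942 de~Groot proved that $\cmp X\le0$
implies $\dfc X\le0$, and he conjectured that the two invariants coincide.
Pol~\cite{Pol} found a counterexample, and Kimura~\cite{Kimura} showed that
the difference can be arbitrarily large.

\subsection{The spaces of de Groot and Nishiura}

In 1966 de~Groot and Nishiura~\cite{GN} proposed the spaces
$$
Z_n=\I^{n+1}\setminus\bigl((0,1)^n\times\{0\}\bigr)
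$$
as a test for the conjecture, and asked whether $\cmp Z_n\ge n$ for $n\ge3$.
It is known that $\dfc Z_n=n$ for all~$n$, and that $\cmp Z_1=1$ and
$\cmp Z_2=2$; see \cite{GN,AN}.

Chatyrko and Hattori~\cite{CH} proved that $\cmp Z_n\le m+1$ whenever
$n\le2^m-1$, so that $\cmp Z_n<n$ for $n\ge5$. Nishiura~\cite{Nishiura}
added the case $n=4$. See also the note~\cite{FC}, which we were unable to
consult; we therefore claim no priority for small values of~$n$. To our
knowledge no bound of less than logarithmic growth has been published, and it
has remained open what $\cmp Z_n$ is, and even whether it is bounded in~$n$.
Theorem~\ref{thm.Zn} gives the value for every~$n$.

\subsection{Residues}

The \emph{residue} $RX$ of~$X$ is the set of points that have no compact
neighbourhood. It is closed in~$X$. We put $R^0X=X$ and $R^{i+1}X=R(R^iX)$.
The residue of~$Z_n$ is the rim of the missing face, which is compact.

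\subsection{Dimension along a closed set}

Let $A$ be closed in~$X$ and let $M$ be any subset of~$X$. We write
$\ind_AM=-1$ if $M\subseteq A$. For $n\ge0$ we write $\ind_AM\le n$ if every
point of $M\cap A$ has arbitrarily small relatively open neighbourhoods~$W$
in~$M$ with $\ind_A\Bd_MW\le n-1$. No demand is made at points outside~$A$.

This number depends only on the pair $(M,M\cap A)$. It is monotone:
$M'\subseteq M$ implies $\ind_AM'\le\ind_AM$, as one sees by induction from
the inclusion $\Bd_{M'}(W\cap M')\subseteq\Bd_MW$.

\subsection{Partitions and essential families}\label{subsec.essential}

A \emph{partition} between disjoint closed sets $F_0$ and~$F_1$ is a set of
the form $X\setminus(U_0\cup U_1)$, where $U_0\supseteq F_0$ and
$U_1\supseteq F_1$ are open and disjoint. A finite family of pairs of
disjoint closed sets is \emph{essential} if any partitions, one for each
pair, have a point in common.

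We use three standard facts from~\cite{Engelking}. The pairs of opposite
faces of~$\I^n$ form an essential family (1.8.1). If $M$ is closed in~$X$ and
$P$ is a partition in~$M$ between $F_0\cap M$ and $F_1\cap M$, then there is
a partition~$P'$ in~$X$ between $F_0$ and~$F_1$ with $P'\cap M\subseteq P$
(1.2.9). Every finite-dimensional space embeds in some cube~$\I^n$ (1.11.4).

\section{Words}\label{sec.words}

This section contains the combinatorial half of the construction. Think of a
partition as a union of disjoint sheets, each marked with a set~$\sigma$ of
indices, where $j\in\sigma$ means that the sheet belongs to the $j$th of a
given list of small neighbourhoods. A path that crosses the sheets spells out
a word. We shall need such words for every set of at most~$t$ indices, and
they must agree when indices are forgotten.

\subsection{The groups}

For a finite set $J\subseteq\N$ let $\Gamma_J$ be the group with generators
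$g_\sigma$, one for each $\sigma\subseteq J$, and relations $g_\sigma^2=1$.
We call the~$g_\sigma$ \emph{letters}. Every element is given by a unique
word without two equal adjacent letters. Hence an intersection of subgroups
generated by sets of letters is generated by the common letters.

For $j\in J$ let $\Gamma_J^{j,1}$ be generated by the~$g_\sigma$ with
$j\in\sigma$, and $\Gamma_J^{j,0}$ by those with $j\notin\sigma$. For
$J\subseteq J'$ the homomorphism $\pi_J:\Gamma_{J'}\to\Gamma_J$ is given by
$g_\sigma\mapsto g_{\sigma\cap J}$. A family $(w_J)_{J\subsetneq T}$ with
$w_J\in\Gamma_J$ is \emph{coherent} if $\pi_J(w_{J'})=w_J$ whenever
$J\subseteq J'\subsetneq T$.

The proof of the next lemma is Moore's argument that simplicial groups are
Kan complexes, see \cite[17.1]{May}.

\begin{lemma}\label{lemma.lift}
Let $T$ be finite and nonempty, let $\epsilon:T\to\{0,1\}$, and let
$(w_J)_{J\subsetneq T}$ be coherent. There is $w\in\Gamma_T$ such that
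\begin{enumerate}
\item $\pi_J(w)=w_J$ for all $J\subsetneq T$;
\item for each $j\in T$: if $w_J\in\Gamma_J^{j,\epsilon(j)}$ whenever
      $j\in J\subsetneq T$, then $w\in\Gamma_T^{j,\epsilon(j)}$;
\item $w=1$ if $w_J=1$ for all~$J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T_i=T\setminus\{i\}$. Define a homomorphism
$s_i:\Gamma_{T_i}\to\Gamma_T$ by $s_i(g_\sigma)=g_{\sigma\cup\{i\}}$ if
$\epsilon(i)=1$ and $s_i(g_\sigma)=g_\sigma$ if $\epsilon(i)=0$. Then
$\pi_{T_i}\circ s_i$ is the identity, and for $l\ne i$ the map
$\pi_{T_l}\circ s_i$ factors through $\pi_{T_i\cap T_l}$.

Start with $v=1$ and run through the elements~$i$ of~$T$, at each step
replacing~$v$ by
$$
v\cdot s_i(u),\qquad\text{where }u=\pi_{T_i}(v)^{-1}w_{T_i}.
$$
After this step $\pi_{T_i}(v)=w_{T_i}$. If $\pi_{T_l}(v)=w_{T_l}$ held before
the step, for some $l\ne i$, then $\pi_{T_i\cap T_l}(u)=1$ by coherence, so
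it still holds afterwards. The final value~$w$ of~$v$ therefore
satisfies~(1), and (3)~is clear.

Under the hypothesis of~(2) the element~$v$ never leaves
$\Gamma_T^{j,\epsilon(j)}$. Indeed, this group is the image of~$s_j$, and for
$i\ne j$ neither $\pi_{T_i}$ nor~$s_i$ changes whether the subscript of a
letter contains~$j$.
\end{proof}

We call such a~$w$ an \emph{$\epsilon$-lift} of the family.

\subsection{Nested balls}

A bounded number of balls can be made nested or disjoint by changing their
radii by a bounded factor.

\begin{lemma}\label{lemma.balls}
Given $c_1,\dots,c_m\in\R^N$ and $a_1,\dots,a_m>0$ there are
$\rho_k\in(a_k,4^ma_k)$ such that, of any two of the balls $B(c_k,\rho_k)$,
either the closures are disjoint or one contains the closure of the other.
\end{lemma}

\begin{proof}
Assume $a_1\le\dots\le a_m$ and choose $\rho_k\in(a_k,4^ka_k)$ one at a time.
It suffices that for every $l<k$ the number~$\rho_k$ lies outside the
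interval $[d_l-\rho_l,d_l+\rho_l]$, where $d_l=\|c_k-c_l\|$. The total length
of these intervals is at most $\frac23(4^k-4)a_k$, which is less than
$(4^k-1)a_k$.
\end{proof}

\subsection{Coherent words}

Fix $N,t\in\N$ and put $\Lambda=16^t$. Let $(c_j,r_j)$, for $j\in\N$,
enumerate all pairs in which $c_j$ is a rational point of~$\R^N$ and $r_j$ is
a rational number with $0<r_j\le\Lambda^{-t}/(8t)$. The first coordinate of
$x\in\R^N$ is~$x_1$. No continuity is asserted in the following proposition.

\begin{proposition}\label{prop.words}
There are functions $p_J:\R^N\to\Gamma_J$, for $J\subseteq\N$ with
$|J|\le t$, with the following properties, where $s=|J|$.
\begin{enumerate}
\item[(a)] $\pi_{J'}\circ p_J=p_{J'}$ whenever $J'\subseteq J$.
\item[(b)] If $j\in J$ and $x,y\in B(c_j,\Lambda^{-s}r_j)$ then
      $p_J(x)^{-1}p_J(y)\in\Gamma_J^{j,1}$.
\item[(c)] If $j\in J$ and $x\notin B(c_j,\Lambda^sr_j)$ then
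      $p_J(x)\in\Gamma_J^{j,0}$.
\item[(d)] $p_J(x)=1$ if $x_1<\frac12-\frac s{4t}$, and $p_J(x)=g_\emptyset$
      if $x_1>\frac12+\frac s{4t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_\emptyset(x)=1$ if $x_1\le\frac12$ and $p_\emptyset(x)=g_\emptyset$
otherwise. Now let $|T|=s$ with $1\le s\le t$, and assume that the functions
have been found for all sets with fewer than~$s$ elements. Below, $J$ ranges
over the proper subsets of~$T$.

Since $4^{2s}\le\Lambda$, Lemma~\ref{lemma.balls} provides for each $j\in T$
open balls $Q_j$ and~$P_j$ with centre~$c_j$, and with radii in
$(\Lambda^{-s}r_j,\Lambda^{1-s}r_j)$ and
$(\Lambda^{s-1}r_j,\Lambda^sr_j)$ respectively, such that these $2s$ balls
are nested or disjoint as in that lemma. Note that $Q_j\subseteq P_j$, and
that all the balls have diameter less than $1/(4t)$. Pick a point~$b(D)$ on
the boundary of each of these balls~$D$.

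Call a point \emph{free} if it lies in none of the balls. If $x$ is not free
then the balls that contain it form a chain; let $D$ be the smallest and put
$x^*=b(D)$. The balls that contain~$x^*$ are exactly those that contain~$x$,
except~$D$. So the sequence $x,x^*,x^{**},\dots$ visits, after~$x$, the
points~$b(D')$ for the balls $D'\ni x$ in increasing order, and ends in a
free point. We call it the \emph{trail} of~$x$. The trail of a free point
consists of that point alone.

Define $\epsilon_x:T\to\{0,1\}$ by $\epsilon_x(j)=1$ iff $x\in Q_j$. If $x$
is free let $p_T(x)$ be an $\epsilon_x$-lift of $(p_J(x))_J$. Otherwise let
$w(x)$ be an $\epsilon_x$-lift of the coherent family
$\bigl(p_J(x^*)^{-1}p_J(x)\bigr)_J$ and put
$$
p_T(x)=p_T(x^*)\,w(x).
$$
This defines~$p_T$ by recursion on the length of the trail, and (a)~follows
by induction on that length.

To prove~(b) let $x\in Q_j$. Both $x$ and~$x^*$ belong to $\cl Q_j$, which is
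contained in $B(c_j,\Lambda^{-|J|}r_j)$ for every~$J$. By the inductive
hypothesis and Lemma~\ref{lemma.lift}(2) we have $w(x)\in\Gamma_T^{j,1}$. The
trail of~$x$ stays in~$Q_j$ until it reaches~$b(Q_j)$, so
$$
p_T(x)\in p_T\bigl(b(Q_j)\bigr)\,\Gamma_T^{j,1}.
$$
As $Q_j\supseteq B(c_j,\Lambda^{-s}r_j)$, this gives~(b).

To prove~(c) let $x\notin B(c_j,\Lambda^sr_j)$. Then $x\notin P_j$, so no
point~$y$ of its trail is in~$P_j$. For each such~$y$ we have
$\epsilon_y(j)=0$, and also $p_J(y)\in\Gamma_J^{j,0}$ whenever $j\in J$,
because $P_j\supseteq B(c_j,\Lambda^{|J|}r_j)$. Hence all lifts used along
the trail belong to~$\Gamma_T^{j,0}$, and so does~$p_T(x)$.

To prove~(d) suppose that $|x_1-\frac12|>\frac s{4t}$. Every point~$y$ of the
trail of~$x$ is within distance $1/(4t)$ of~$x$. By the inductive hypothesis
$p_J(y)$ is~$1$ for all these~$y$ and all~$J$ if $x_1<\frac12$, and it is
always~$g_\emptyset$ if $x_1>\frac12$. Lemma~\ref{lemma.lift}(3) now gives
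$p_T(x)=p_T(z)$, where $z$ is the free end of the trail. By
Lemma~\ref{lemma.lift}(2) this element lies in
$\bigcap_{j\in T}\Gamma_T^{j,0}=\{1,g_\emptyset\}$, and by~(a) it has the
required value.
\end{proof}

\section{Partitions}\label{sec.partitions}

We now turn the words into partitions and prove the result on which all our
upper bounds rest.

\begin{theorem}\label{thm.partition}
Let $X$ be finite-dimensional, let $A$ be closed in~$X$, and let $F_0$
and~$F_1$ be disjoint closed sets. There are disjoint open sets
$U_0\supseteq F_0$ and $U_1\supseteq F_1$ such that
$$
\cl U_0\cap\cl U_1\subseteq A\qquad\text{and}\qquad
\ind_A\bigl(X\setminus(U_0\cup U_1)\bigr)\le1.
$$
\end{theorem}

It is enough to treat one example for each~$N$, namely
$$
Y=\I^N\times[0,\infty],\qquad A=\I^N\times\{\infty\},\qquad
F_i=\{(x,u)\in Y:x_1=i\}.
$$
Indeed, in the general case there is an embedding $e:X\to\I^N$ whose first
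coordinate is $0$ on~$F_0$ and $1$ on~$F_1$. Let $u(z)$ be the reciprocal of
the distance from~$z$ to~$A$, with $u=\infty$ on~$A$, and with $u=0$ if $A$ is
empty. Then $(e,u)$ embeds $X$ in~$Y$ and the preimage of the top face
is~$A$. By monotonicity the preimages of suitable open sets in~$Y$ are as
required.

For the rest of the proof we work in~$Y$. We write $Y^\circ=Y\setminus A$ and
denote points by $z=(x,u)$. We apply Proposition~\ref{prop.words} with
$t=N+1$ and put
$$
C_j=B(c_j,\Lambda^{-t}r_j)\qquad\text{and}\qquad D_j=B(c_j,\Lambda^tr_j).
$$

\subsection{Grids}

Every index gets its own grid. As in the covers of Kolmogorov and Ostrand,
see~\cite{Ostrand}, the grids are shifted so that only a bounded number of
them meet at any point.

Choose pairwise disjoint countable dense subsets $\Delta_j$ of~$(0,1)$, and
points $\theta_j\in\Delta_j$. For $k\ge j$ choose a finite set
$\Delta_{j,k}\subseteq\Delta_j$ that cuts~$\I$ into intervals of length less
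than~$1/k$, and let $H_{j,k}$ be the set of points of~$\I^N$ with at least
one coordinate in~$\Delta_{j,k}$. The $j$th \emph{grid} is
$$
G_j=\bigcup_{k\ge j}\Bigl(\bigl(\I^N\times\{k+\theta_j\}\bigr)\cup
    \bigl(H_{j,k}\times[k+\theta_j,k+1+\theta_j]\bigr)\Bigr).
$$
The grids form a locally finite family of closed subpolyhedra of~$Y^\circ$.
If $(x,u)\in G_j$ then $\Delta_j$ contains a coordinate of~$x$ or the
fractional part of~$u$. Therefore \emph{no point belongs to more than~$t$
grids}.

\begin{lemma}\label{lemma.grid}
Let $M\subseteq Y$. If there are $j\in\N$ and $u_0<\infty$ such that $M$
contains no point of~$G_j$ with $u\ge u_0$, then $\ind_AM\le0$.
\end{lemma}

\begin{proof}
Let $(c,\infty)\in M$ and $\delta>0$, and take an integer
$k\ge\max\{j,u_0,\sqrt N/\delta\}$. The components of
$\bigl(\I^N\times(k+\theta_j,\infty)\bigr)\setminus G_j$ are open in~$Y$, and
their projections on~$\I^N$ have diameter less than~$\delta$. We call them
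cells. Every point of $M\setminus A$ with $u\ge k+\theta_j$ lies in a cell.

Let $W$ be the intersection of~$M$ with the union of
$B(c,\delta)\times\{\infty\}$ and all cells whose projections meet
$B(c,\delta)$. Then
$$
M\cap\bigl(B(c,\delta)\times(k+\theta_j,\infty]\bigr)\subseteq W
\subseteq B(c,2\delta)\times(k,\infty],
$$
and it follows that $W$ is open in~$M$. A point of $M\setminus(A\cup W)$
either has $u<k+\theta_j$ or lies in one of the remaining cells, so it is not
in the closure of~$W$. Thus $\Bd_MW\subseteq A$.
\end{proof}

\subsection{Maps into trees}

Let $\Theta_J$ be the Cayley graph of~$\Gamma_J$. Its vertices are the
elements of~$\Gamma_J$, and $w$ and~$wg_\sigma$ are joined by a single edge,
said to be of \emph{type}~$\sigma$. It is a tree. For $J\subseteq J'$ the
homomorphism~$\pi_J$ extends to a map $\Theta_{J'}\to\Theta_J$ that takes
each edge of type~$\sigma$ linearly onto an edge of type $\sigma\cap J$. The
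tree~$\Theta_\emptyset$ has just one edge. We identify it with~$\I$, so that
the vertices $1$ and~$g_\emptyset$ become the numbers $0$ and~$1$.

Take a locally finite triangulation of~$Y^\circ$ in which every grid is a
subcomplex. For a closed simplex~$\tau$ let $\bar\tau$ be its projection
on~$\I^N$. After subdividing we may assume that $\diam\bar\tau<\frac18$ for
all~$\tau$, and that for each $\delta>0$ only finitely many~$\tau$ have
$\diam\bar\tau\ge\delta$. Put
$$
J(\tau)=\{j:\tau\subseteq G_j\}.
$$
This set has at most~$t$ elements.

We specify a set $\Sigma(\tau)$ of permitted types. If $\bar\tau$ is
contained in $\{x:x_1<\frac14\}$ or in $\{x:x_1>\frac34\}$ then
$\Sigma(\tau)$ is empty. Otherwise it consists of those
$\sigma\subseteq J(\tau)$ that satisfy, for every $j\in J(\tau)$,
$$
j\in\sigma\ \text{ if }\ \bar\tau\subseteq C_j,\qquad\text{and}\qquad
j\notin\sigma\ \text{ if }\ \bar\tau\cap D_j=\emptyset.
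$$
If $(x,u)$ and $(y,v)$ are vertices of~$\tau$ then
$p_{J(\tau)}(x)^{-1}p_{J(\tau)}(y)$ lies in the subgroup generated by
$\{g_\sigma:\sigma\in\Sigma(\tau)\}$. In the first case this follows from
Proposition~\ref{prop.words}(d). In the second it follows from (b) and~(c)
and the description of intersections of subgroups generated by letters.

Let $\Theta(\tau)$ be the subtree of~$\Theta_{J(\tau)}$ consisting of
everything that can be reached from~$p_{J(\tau)}(x)$ along edges of permitted
types. By what we have just seen it does not depend on the vertex~$(x,u)$.
If $\tau'$ is a face of~$\tau$ then $J(\tau')\supseteq J(\tau)$, and
$\sigma\in\Sigma(\tau')$ implies $\sigma\cap J(\tau)\in\Sigma(\tau)$.
Together with Proposition~\ref{prop.words}(a) this shows that
$\pi_{J(\tau)}$ maps $\Theta(\tau')$ into~$\Theta(\tau)$.

\begin{lemma}\label{lemma.maps}
There are continuous maps $\varphi_\tau:\tau\to\Theta(\tau)$ such that
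$\varphi_\tau$ agrees with $\pi_{J(\tau)}\circ\varphi_{\tau'}$ on every
face~$\tau'$ of~$\tau$.
\end{lemma}

\begin{proof}
Use induction on the dimension of~$\tau$. Send a vertex $\tau=(x,u)$ to
$p_{J(\tau)}(x)$. For any other simplex the maps
$\pi_{J(\tau)}\circ\varphi_{\tau'}$ on the proper faces agree on overlaps,
so they define a map from the boundary of~$\tau$ into~$\Theta(\tau)$. It
extends over~$\tau$ because a tree is contractible.
\end{proof}

\subsection{The partition}

The maps $\pi_\emptyset\circ\varphi_\tau$ combine into a continuous function
$\Phi:Y^\circ\to\I$. If $x_1\le\frac18$ then every simplex~$\tau$ that
contains $(x,u)$ has $\Theta(\tau)=\{1\}$, so $\Phi(x,u)=0$. Likewise
$\Phi(x,u)=1$ if $x_1\ge\frac78$. Hence the sets
\begin{align*}
U_0&=\Phi^{-1}\bigl[[0,\tfrac13)\bigr]\cup\{(x,\infty):x_1<\tfrac18\},\\
U_1&=\Phi^{-1}\bigl[(\tfrac23,1]\bigr]\cup\{(x,\infty):x_1>\tfrac78\}
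\end{align*}
are open in~$Y$. They are disjoint, they contain $F_0$ and~$F_1$
respectively, and their closures meet only in~$A$. Let
$L=Y\setminus(U_0\cup U_1)$ and $L^\circ=L\setminus A$. It remains to prove
that $\ind_AL\le1$.

\begin{proof}[Labelling the partition along a grid]
If $z\in L^\circ\cap\tau$ then $\varphi_\tau(z)$ lies in the middle third of
an edge. Let $\sigma_\tau(z)\in\Sigma(\tau)$ be the type of that edge. The
function~$\sigma_\tau$ is locally constant on $L^\circ\cap\tau$, and if $z$
lies in a face~$\tau'$ then $\sigma_\tau(z)=\sigma_{\tau'}(z)\cap J(\tau)$.

For $z\in L^\circ\cap G_j$ choose a simplex~$\tau$ with
$z\in\tau\subseteq G_j$. Put $\lambda_j(z)=1$ if $j\in\sigma_\tau(z)$ and
$\lambda_j(z)=0$ otherwise. Comparison with the smallest simplex that
contains~$z$ shows that the choice of~$\tau$ is immaterial. As the
triangulation is locally finite, $\lambda_j:L^\circ\cap G_j\to\{0,1\}$ is
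continuous.

Let $C_j^-$ and~$D_j^+$ be the open balls with centre~$c_j$ whose radii are
half that of~$C_j$ and twice that of~$D_j$. The projections of simplices
become small as $u\to\infty$. So by the definition of~$\Sigma(\tau)$ the
following holds for all $(x,u)\in L^\circ\cap G_j$ with $u$~sufficiently
large:
\begin{equation}\label{eq.labels}
\lambda_j(x,u)=1\ \text{ if }\ x\in\cl C_j^-,\qquad\text{and}\qquad
\lambda_j(x,u)=0\ \text{ if }\ x\notin D_j^+.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Cutting the partition]
Let $(c,\infty)\in L$. Choose~$j$ such that $c\in C_j^-$ and $D_j^+$ is as
small as we please. Choose $u_0$ as large as we please and such that
\eqref{eq.labels} holds for $u\ge u_0$. Consider
\begin{align*}
E_1&=\bigl\{z\in L^\circ:u\ge u_0+1\text{ and }
     \bigl(x\in\cl C_j^-\text{ or }z\in\lambda_j^{-1}(1)\bigr)\bigr\},\\
E_0&=\bigl\{z\in L^\circ:u\le u_0\text{ or }x\notin D_j^+
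     \text{ or }z\in\lambda_j^{-1}(0)\bigr\}.
\end{align*}
These sets are closed in~$L^\circ$, and by~\eqref{eq.labels} they are
disjoint. Take an open subset~$W^\circ$ of~$L^\circ$ that contains~$E_1$ and
whose closure in~$L^\circ$ misses~$E_0$, and put
$$
W=W^\circ\cup\bigl(L\cap(C_j^-\times\{\infty\})\bigr).
$$
Then
$$
L\cap\bigl(C_j^-\times(u_0+1,\infty]\bigr)\subseteq W\subseteq
D_j^+\times(u_0,\infty],
$$
so $W$ is an open neighbourhood of $(c,\infty)$ in~$L$, as small as we
please. Its boundary misses $E_0\cup E_1$, and this union contains every
point of $L\cap G_j$ with $u\ge u_0+1$. Lemma~\ref{lemma.grid} yields
$\ind_A\Bd_LW\le0$. Thus $\ind_AL\le1$, and Theorem~\ref{thm.partition} is
proved.
\end{proof}

Applying the theorem to a point and the complement of one of its open
neighbourhoods we obtain the following.

\begin{corollary}\label{cor.two}
If $X$ is finite-dimensional and $A$ is closed in~$X$ then $\ind_AX\le2$.
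\qed
\end{corollary}

\section{The spaces of de Groot and Nishiura}

\subsection{The upper bound}

In finite dimensions the compactness degree of a space exceeds that of its
residue by at most three.

\begin{theorem}\label{thm.residue}
If $X$ is finite-dimensional then $\cmp X\le\cmp RX+3$.
\end{theorem}

\begin{proof}
Let $A=RX$ and assume that $a=\cmp A$ is finite. We show by induction on~$i$
that $\cmp M\le a+i+1$ for every closed set~$M$ with $\ind_AM\le i$.

If $i=-1$ then $M$ is a closed subset of~$A$. Let $i\ge0$. Points of
$M\setminus A$ have arbitrarily small neighbourhoods in~$M$ with compact
boundary. Points of $M\cap A$ have arbitrarily small neighbourhoods~$W$ with
$\ind_A\Bd_MW\le i-1$, and hence with $\cmp\Bd_MW\le a+i$. This completes the
induction. By Corollary~\ref{cor.two} we may take $M=X$ and $i=2$.
\end{proof}

\subsection{The lower bound}\label{subsec.lower}

Suppose $X$ is not locally compact and fix $x\in RX$. The neighbourhoods
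of~$x$ and the complements of the compact subsets of~$X$ together have the
finite intersection property. So there is an ultrafilter~$\calU$ on~$X$ that
converges to~$x$ and has no compact member. For a subset~$L$ of a product
$X\times K$ and for $y\in X$ we write $L_y=\{q:(y,q)\in L\}$.

\begin{lemma}\label{lemma.square}
If $X$ is not locally compact then $\cmp(X\times\I^2)\ge2$.
\end{lemma}

\begin{proof}
Let $W$ be any open neighbourhood of $\bigl(x,(\frac12,\frac12)\bigr)$ that is
contained in $X\times(\frac14,\frac34)^2$, and let $L=\Bd W$. We must show
that $\cmp L\ge1$.

Take $\delta>0$ and a neighbourhood~$V$ of~$x$ with
$V\times[\frac12-\delta,\frac12+\delta]^2\subseteq W$. For $y\in V$ the
set~$L_y$ meets the rectangle
$[\frac12,1]\times[\frac12-\delta,\frac12+\delta]$ in a partition between its
vertical sides. This partition contains a continuum~$K_y$ that meets both
horizontal sides. Indeed, otherwise the empty set would be a partition in it
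between those sides, contrary to the facts in
Section~\ref{subsec.essential}.

Pick $q_y\in K_y$ and let $q$ be the limit of the~$q_y$ along~$\calU$. Then
$(x,q)\in L$. Let $W'$ be any open neighbourhood of $(x,q)$ in~$L$ whose
projection on~$\I^2$ has diameter less than~$2\delta$. For all~$y$ in some
member of~$\calU$ the continuum $\{y\}\times K_y$ meets~$W'$ without being
contained in it, and so it meets $\Bd_LW'$. The projection of $\Bd_LW'$
on~$X$ therefore belongs to~$\calU$, and $\Bd_LW'$ is not compact.
\end{proof}

\subsection{The exact value}

\begin{theorem}\label{thm.Zn}
$\cmp Z_n=2$ for every $n\ge2$.
\end{theorem}

\begin{proof}
The residue of~$Z_n$ is compact, so $\cmp Z_n\le2$ by
Theorem~\ref{thm.residue}. The equality $\cmp Z_2=2$ is classical
\cite{GN,AN}. For $n\ge3$ the conditions $x_1\le\frac12$ and
$\frac13\le x_i\le\frac23$, for $2\le i\le n$, define a closed subspace
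of~$Z_n$ that is homeomorphic to $V\times\I^{n-1}$, where
$$
V=\bigl([0,\tfrac12]\times\I\bigr)\setminus
  \bigl((0,\tfrac12]\times\{0\}\bigr).
$$
As $V$ is not locally compact, Lemma~\ref{lemma.square} gives
$\cmp Z_n\ge2$.
\end{proof}

Thus $\dfc Z_n-\cmp Z_n=n-2$ for $n\ge2$, and the constant in
Theorem~\ref{thm.residue} cannot be lowered.

\section{Higher residues}

Repeated use of Theorem~\ref{thm.residue} would cost three units for each
residue. We can reduce this to one unit, because a single partition can serve
all residues at once.

\begin{lemma}\label{lemma.chain}
Let $X$ be finite-dimensional, let $A_1\supseteq\dots\supseteq A_k$ be closed
sets, and put $A_{k+1}=\emptyset$. Between any two disjoint closed sets there
is a partition~$L$ such that $\ind_{A_i}(L\setminus A_{i+1})\le1$ for
$i=1,\dots,k$.
\end{lemma}

\begin{proof}
For $k=1$ this is Theorem~\ref{thm.partition}. For $k>1$ first apply that
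theorem with $A=A_k$, to get open sets $U_0$ and~$U_1$. The sets
$(\cl U_0)\setminus A_k$ and $(\cl U_1)\setminus A_k$ are closed and disjoint
in $X\setminus A_k$. Apply the inductive hypothesis in this space, to the
sets $A_i\setminus A_k$ with $i<k$. We get disjoint open sets
$V_0\supseteq(\cl U_0)\setminus A_k$ and
$V_1\supseteq(\cl U_1)\setminus A_k$ whose complement~$L'$ in
$X\setminus A_k$ satisfies the required inequalities for $i<k$.

The sets $U_0\cup V_0$ and $U_1\cup V_1$ are open in~$X$ and disjoint. Let
$L$ be the complement of their union. Then $L\setminus A_k=L'$, which settles
the cases $i<k$, and $L\subseteq X\setminus(U_0\cup U_1)$, which settles the
case $i=k$.
\end{proof}

\begin{theorem}\label{thm.depth}
If $X$ is finite-dimensional and $R^{k+1}X=\emptyset$ then $\cmp X\le k+1$.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$ and put $A_i=R^iX$. It suffices to
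prove that $\cmp L\le k$ for every partition~$L$ as in
Lemma~\ref{lemma.chain}.

For $1\le i\le k$ say that a closed set $M\subseteq L$ is of
\emph{level}~$i$ if it misses~$A_{i+1}$ and $\ind_{A_i}M\le0$. Let $M$ be any
closed subset of~$L$ and let $z\in M\cap(A_l\setminus A_{l+1})$. Then $z$ has
arbitrarily small neighbourhoods in~$M$ whose boundaries are compact if
$l=0$, and of level~$l$ if $l\ge1$. For the latter use
$\ind_{A_l}(M\setminus A_{l+1})\le1$ and take neighbourhoods whose closures
miss~$A_{l+1}$.

We claim that $\cmp M\le i-1$ if $M$ is of level~$i$, and argue by induction
on~$i$. Take $z\in M$, say $z\in A_l\setminus A_{l+1}$, so that $l\le i$. If
$l<i$ then the boundaries just found have compactness degree at most $l-1$,
hence at most $i-2$. If $l=i$ then $z$ has arbitrarily small neighbourhoods
in~$M$ whose boundaries are closed subsets of~$A_i$. Since $A_i$ is locally
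compact at~$z$, these boundaries are compact once the neighbourhoods are
small enough. This proves the claim.

Taking $M=L$ in the second paragraph we see that every point of~$L$ has
arbitrarily small neighbourhoods whose boundaries have compactness degree at
most $k-1$.
\end{proof}

Since $R(X\times\I^n)=RX\times\I^n$, the theorem and
Lemma~\ref{lemma.square} give the following.

\begin{corollary}\label{cor.products}
Let $X$ be finite-dimensional. If $R^{k+1}X=\emptyset$ then
$\cmp(X\times\I^n)\le k+1$ for all~$n$. If $RX$ is nonempty and locally
compact then $\cmp(X\times\I^n)=2$ for all $n\ge2$. \qed
\end{corollary}

\begin{remark}
Some hypothesis on~$X$ is needed here, because $\cmp(\mathbb{Q}\times\I^n)=n$;
see~\cite{AN}. The bound in Theorem~\ref{thm.depth} is attained for $k=1$.
We do not know whether it is attained for every $k\ge1$.
\end{remark}

\section{Infinite dimensions}

The dimension of~$X$ entered our construction through the number~$t$ of grids
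that can meet in a point, and the ratio of the radii of $D_j$ and~$C_j$ grows
with~$t$. We finish by showing that Corollary~\ref{cor.products} does fail
for the Hilbert cube~$\I^\infty$. The proof distributes the coordinates over
the members of a cover. This device is familiar from constructions of
hereditarily infinite-dimensional compacta; compare \cite{Levin} and
\cite[Section~4.4]{HMP}.

\begin{theorem}\label{thm.hilbert}
If $X$ is not locally compact then $\cmp(X\times\I^\infty)=\infty$.
\end{theorem}

\begin{proof}
Let $x$ and~$\calU$ be as in Section~\ref{subsec.lower}, and let $F_m^0$
and~$F_m^1$ be the two faces of~$\I^\infty$ in the $m$th direction. Say that
a nonempty finite set $a\subseteq\N$ is essential on a compact set
$K\subseteq\I^\infty$ if the pairs $(F_m^0\cap K,F_m^1\cap K)$, for $m\in a$,
form an essential family in~$K$.

Call a closed set $L\subseteq X\times\I^\infty$ \emph{large} if there is an
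infinite $S\subseteq\N$ such that
$$
\{y\in X:a\text{ is essential on }L_y\}\in\calU
$$
for every nonempty finite $a\subseteq S$. The whole product is large. A large
set is not compact, as its projection on~$X$ belongs to~$\calU$.

Suppose that some large set has finite compactness degree, and let $L$ be one
of least degree. Let $S$ witness that $L$ is large and fix $m\in S$. By
minimality every point of~$L$ has arbitrarily small neighbourhoods in~$L$
whose boundaries are not large. So we can cover the compact set
$L\cap(\{x\}\times\I^\infty)$ by relatively open sets $W_1,\dots,W_r$ such
that no $\Bd_LW_l$ is large and each $\cl W_l$ misses $X\times F_m^0$ or
$X\times F_m^1$. Because $\I^\infty$ is compact, these sets cover
$L\cap(V\times\I^\infty)$ for some neighbourhood~$V$ of~$x$.

Take disjoint infinite subsets $S_1,\dots,S_r$ of $S\setminus\{m\}$. For
each~$l$ there is a nonempty finite set $a_l\subseteq S_l$ that is not
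essential on $(\Bd_LW_l)_y$ for all~$y$ in some member of~$\calU$. Choose
$y\in V$ for which this holds for every~$l$, and such that
$$
a=\{m\}\cup a_1\cup\dots\cup a_r
$$
is essential on~$L_y$.

Let $O$ be the union of those sets $(W_l)_y$ for which $\cl W_l$ misses
$X\times F_m^1$. It is open in~$L_y$, it contains $F_m^0\cap L_y$, and its
closure misses~$F_m^1$. Its boundary is therefore a partition in~$L_y$ for
the $m$th pair, and this partition is contained in
$\bigcup_l(\Bd_LW_l)_y$. On the other hand, by extending partitions as in
Section~\ref{subsec.essential} we find for each~$l$ partitions in~$L_y$, for
the pairs indexed by~$a_l$, whose intersection misses $(\Bd_LW_l)_y$.
Altogether we have partitions for all pairs indexed by~$a$ with empty
intersection. This contradicts the choice of~$y$.
\end{proof}

In particular $\cmp(Z_1\times\I^n)=2$ for every finite $n\ge2$, whereas
$\cmp(Z_1\times\I^\infty)=\infty$.

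\end{document}
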